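\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\newcommand{\w}{\wedge}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zm}{\mathbb{Z}_{\le 0}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Gravitational Quasi-Normal Modes and Instability of Warped Black Holes in Topologically Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the linearized equations of topologically massive gravity around the non-extremal warped $AdS_3$ black holes and obtain their complete gravitational quasi-normal spectrum in closed form. One tower consists of descendants of chiral highest weight modes and continues the tower found by Sachs and Solodukhin for the BTZ black hole. The second tower differs from that of a scalar field: one level is missing, and there is an extra level which grows in time. We prove that all of these warped black holes are linearly unstable to perturbations of compact spatial support.
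\end{abstract}

\section{Introduction}

Topologically massive gravity (TMG) \cite{DJT} is one of the simplest theories with both black holes and a propagating graviton, so one may hope to describe the relaxation of its black holes exactly. For the BTZ black hole \cite{BTZ} the quasi-normal frequencies are also the poles of retarded correlators in the dual field theory \cite{BSS}. Sachs and Solodukhin \cite{SS} obtained a tower of gravitational quasi-normal modes on this background as descendants of a ``chiral highest weight'' mode. Later work added logarithmic modes at the chiral point \cite{Sachs}, a stability analysis \cite{BMS}, and both towers of the rotating black hole for arbitrary integer spin \cite{DD}. All of this relies on the constant curvature of the background, which allows the third order linearized operator to be factorized.

When the graviton mass $m=3\nu$ exceeds three in AdS units, TMG has a second family of black holes \cite{MCL,ALPSS}. They are locally warped $AdS_3$ and are not Einstein spaces. The quasi-normal modes of test fields on them are known \cite{CX}, and Ferreira \cite{Ferreira} showed mode stability under scalar perturbations. Test tensor fields obeying the first order equation of \cite{SS} have also been considered, but on a warped background that equation is not the linearization of TMG (see the discussion in \cite{LR}).

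The closest work on the actual metric perturbations is that of Anninos, Esole and Guica \cite{AEG}. They found the highest weight solutions and the asymptotics of the general mode on the warped vacuum. They argued that the vacuum is stable because the propagating modes violate the fall-off conditions of \cite{CD}. For the black holes, special off-shell modes were constructed recently in \cite{DDMT}. To our knowledge neither the gravitational spectrum nor the gravitational stability of these black holes has been determined.

Here we settle both questions. We derive one gauge invariant master equation, valid for the BTZ black hole at any $m$ and for the warped black holes. In the warped case we reconstruct the metric and classify all quasi-normal modes, including those at the exceptional frequencies where the master field does not determine the perturbation. The highest weight structure of \cite{SS} survives the warping, but the spectrum acquires a growing mode. We then show that for every $\nu>1$ there are exponentially growing perturbations which, at each time, vanish outside a compact region. No fall-off condition at spatial infinity can exclude them.

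\section{Preliminaries}

With the AdS radius set to one, the field equations of TMG are equivalent to
\begin{equation}\label{eom}
\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha S_{\beta\nu}+mS_{\mu\nu}=0\,,\qquad S_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}\,,
\end{equation}
whose trace gives $R=-6$. We will perturb the curvature in a null frame and recover the metric from a potential, which is the strategy used for the Kerr black hole \cite{Teukolsky,Wald}.

Write $g=2\theta^+\theta^-+(\theta^0)^2$, with $*\theta^0=\theta^+\w\theta^-$ and $*\theta^\pm=\pm\theta^0\w\theta^\pm$. The connection forms $A,B^\pm$ are defined by
\begin{equation}\label{cartan}
d\theta^\pm=\mp A\w\theta^\pm+\theta^0\w B^\pm\,,\qquad d\theta^0=B^-\w\theta^++B^+\w\theta^-\,.
\end{equation}
In terms of $S^a=S^a{}_b\theta^b$ the curvature is
\begin{align}
dB^\pm\pm A\w B^\pm&=\theta^0\w\theta^\pm+\theta^\pm\w S^0+S^\pm\w\theta^0\,,\label{curvB}\\
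dA-B^+\w B^-&=-\theta^+\w\theta^-+\theta^+\w S^-+S^+\w\theta^-\,,\label{curvA}
\end{align}
and (\ref{eom}) becomes
\begin{equation}\label{eomform}
\begin{aligned}
dS^\pm\pm A\w S^\pm+B^\pm\w S^0&=m*S^\pm\,,\\
dS^0-B^-\w S^+-B^+\w S^-&=m*S^0\,.
\end{aligned}
\end{equation}

Our backgrounds have a coframe $\sigma^a$ with
\begin{equation}\label{MC}
d\sigma^0=2\nu\,\sigma^+\w\sigma^-\,,\qquad d\sigma^\pm=\pm c\,\sigma^0\w\sigma^\pm\,,
\end{equation}
where $\nu\ge1$ and
\[
N=\nu^2+3\,,\qquad c=\frac{N}{2\nu}\,,\qquad \lambda=\nu^2-1\,.
\]
Then $A=(\nu-c)\sigma^0$, $B^\pm=\pm\nu\sigma^\pm$, $S^\pm=\lambda\sigma^\pm$ and $S^0=-2\lambda\sigma^0$, and (\ref{eomform}) reduces to
\begin{equation}\label{branch}
\lambda\,(m-3\nu)=0\,.
\end{equation}
The solution $\nu=1$ is locally $AdS_3$ with arbitrary $m$. The solution $\nu=m/3>1$ is warped. The dual vector fields obey
\[
[D_0,D_\pm]=\mp cD_\pm\,,\qquad [D_+,D_-]=-2\nu D_0\,,
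\]
and the scalar Laplacian is $\nabla^2=D_0^2+2\nu D_0+2D_+D_-$.

A general perturbation with $R=-6$ can be parametrized, in the perturbed coframe, by
\begin{align*}
B^\pm&=(\pm\nu+\vartheta^\pm)\theta^\pm+s^\pm\theta^\mp+\kappa^\pm\theta^0\,,\\
S^\pm&=(\lambda+\varepsilon)\theta^\pm+\Phi^\pm\theta^\mp+\eta^\pm\theta^0\,,\\
S^0&=-2(\lambda+\varepsilon)\theta^0+\eta^-\theta^++\eta^+\theta^-\,.
\end{align*}
We assign weight $j=0$ to $\varepsilon,\vartheta^\pm$, weight $\pm1$ to $\kappa^\pm,\eta^\pm$, and weight $\pm2$ to $s^\pm,\Phi^\pm$. The derivative $D_\mp$ changes the weight by $\pm1$. On a quantity of weight $j$ we define
\[
Z=D_0-jc\,,
\]
so that $Z$ commutes with $D_\pm$. For a first order quantity $X$ one has
\begin{align*}
(d\pm A\w)(X\theta^\pm)&=(Z\pm\nu)X\,\theta^0\w\theta^\pm\mp D_\mp X\,\theta^+\w\theta^- &&(j=0)\,,\\
(d\pm A\w)(X\theta^\mp)&=(Z\pm\nu)X\,\theta^0\w\theta^\mp\pm D_\pm X\,\theta^+\w\theta^- &&(j=\pm2)\,,\\
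(d\pm A\w)(X\theta^0)&=dX\w\theta^0+2\nu X\,\theta^+\w\theta^-\,.
\end{align*}
With these rules the linearization of (\ref{eomform}) is
\begin{align}
\big(Z\pm(m-\nu)\big)\eta^\pm+2D_\mp\varepsilon&=3\lambda\kappa^\pm\,,\label{F1}\\
\big(Z\mp(m-3\nu)\big)\varepsilon+3\lambda\vartheta^\pm&=D_\pm\eta^\pm\,,\label{F2}\\
\big(Z\pm(m+\nu)\big)\Phi^\pm+3\lambda s^\pm&=D_\mp\eta^\pm\,,\label{F3}\\
D_\mp\varepsilon\pm(m-3\nu)\eta^\pm&=D_\pm\Phi^\pm\,.\label{F4}
\end{align}
The last three lines are the components of the equations for $S^\pm$. The equation for $S^0$ gives (\ref{F1}) and the difference of the two equations (\ref{F2}). Similarly, (\ref{curvB}) gives
\begin{align}
(Z\pm2\nu)\vartheta^\pm-D_\pm\kappa^\pm&=\varepsilon\,,\label{R1}\\
(Z\pm2\nu)s^\pm-D_\mp\kappa^\pm&=-\Phi^\pm\,,\label{R2}\\
D_\pm s^\pm-D_\mp\vartheta^\pm\pm2\nu\kappa^\pm&=\eta^\pm\,.\label{R3}
\end{align}

The background components $S_{ab}$ are constant, and an infinitesimal Lorentz rotation changes only $S_{0\pm}$. Hence $\varepsilon$ and $\Phi^\pm$ are gauge invariant.

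Now act with $D_+$ on the upper equation (\ref{F1}) and insert (\ref{F2}). By (\ref{branch}) we have $\lambda(m-\nu)=2\nu\lambda$, so $\vartheta^+$ and $\kappa^+$ appear only in the combination (\ref{R1}). This leaves
\[
(Z+m-\nu)(Z-m+3\nu)\varepsilon+2D_+D_-\varepsilon+3\lambda\varepsilon=0\,,
\]
which is the master equation
\begin{equation}\label{master}
(\nabla^2-M^2)\,\varepsilon=0\,,\qquad M^2=(m-\nu)(m-3\nu)-3(\nu^2-1)\,.
\end{equation}
For $\nu=1$ we get $M^2=(m-2)^2-1$, as in \cite{CDWW,DD}. On a warped background $M^2=-3\lambda$ is negative, and $12\lambda\varepsilon$ is the perturbation of $R_{\mu\nu}R^{\mu\nu}$.

It is useful to extend the master operator to any weight $j$ by
\begin{equation}\label{O}
\begin{gathered}
\cO=2D_+D_-+Q_j(Z)=2D_-D_++Q_{j-1}(Z)\,,\\
Q_j(z)=z^2+2\nu(2j+1)z+Nj(j+1)-M^2\,.
\end{gathered}
\end{equation}
The two forms agree because $Q_j(Z)-Q_{j-1}(Z)=4\nu D_0$. Together they show that $\cO$ commutes with $D_\pm$.

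For the rest of this section the background is warped. Since $\lambda\ne0$, a Lorentz rotation sets $\eta^\pm=0$. Put $\varepsilon=\frac32\lambda\chi$ and $\Phi^\pm=\frac32\lambda\psi^\pm$. Equations (\ref{F1})--(\ref{F3}) then determine the connection,
\begin{equation}\label{conn}
\kappa^\pm=D_\mp\chi\,,\qquad\vartheta^\pm=-\tfrac12Z\chi\,,\qquad s^\pm=-\tfrac12(Z\pm4\nu)\psi^\pm\,.
\end{equation}
Equation (\ref{R3}) now follows from (\ref{F4}), while (\ref{R1}), (\ref{F4}) and (\ref{R2}) become
\begin{equation}\label{system}
\begin{gathered}
\cO\chi=0\,,\qquad D_\pm\psi^\pm=D_\mp\chi\,,\\
Q_1(Z)\psi^+=-2D_-^2\chi\,,\qquad Q_{-2}(Z)\psi^-=-2D_+^2\chi\,.
\end{gathered}
\end{equation}
These imply $\cO\psi^\pm=0$. The two polynomials that occur here are
\begin{equation}\label{zpm}
\begin{gathered}
Q_{-2}(z)=Q_1(-z)=z^2-6\nu z+5\nu^2+3=(z-z_+)(z-z_-)\,,\\
z_\pm=3\nu\pm\sqrt{4\nu^2-3}\,.
\end{gathered}
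\end{equation}

The triple $(\chi,\psi^+,\psi^-)$ carries all local information. If it vanishes, then $B^\pm=\pm\nu\theta^\pm$, and (\ref{curvA}) says that $A-(\nu-c)\theta^0$ is closed. A local boost removes this form. The perturbed coframe then obeys the same Maurer--Cartan equations (\ref{MC}) as $\sigma^a$, so the perturbation is locally a diffeomorphism.

Conversely, let $(\xi,\zeta^+,\zeta^-)$ be any solution of (\ref{system}). We claim that
\begin{equation}\label{metricpert}
\delta g=-2Z\xi\,\big[(\sigma^0)^2+\sigma^+\sigma^-\big]-(Z+4\nu)\zeta^+\,(\sigma^-)^2-(Z-4\nu)\zeta^-\,(\sigma^+)^2
\end{equation}
solves the linearized field equations and has invariants $\chi=Z\xi$, $\psi^\pm=Z\zeta^\pm$. A coframe for $g+\delta g$ is
\[
\theta^0=(1-\chi)\sigma^0\,,\qquad\theta^\pm=(1-\tfrac12\chi)\sigma^\pm+f^\pm\sigma^\mp\,,\qquad f^\pm=-\tfrac12(Z\pm4\nu)\zeta^\pm\,.
\]
Using $D_\pm\zeta^\pm=D_\mp\xi$, we find to first order
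\begin{align*}
d\theta^0&=2\nu\,\theta^+\w\theta^-+\theta^0\w d\chi\,,\\
d\theta^\pm&=\big[\pm c(1+\chi)-\tfrac12Z\chi\big]\theta^0\w\theta^\pm+Zf^\pm\,\theta^0\w\theta^\mp-2\nu D_\mp\xi\;\theta^+\w\theta^-\,.
\end{align*}
Comparison with (\ref{cartan}) gives precisely (\ref{conn}), together with
\[
A=(\nu-c+\nu\chi)\sigma^0-2\nu\,d\xi\,.
\]
Since $(\chi,\psi^\pm)$ also solves (\ref{system}), equations (\ref{curvB}) and (\ref{eomform}) hold with $\varepsilon=\frac32\lambda\chi$, $\Phi^\pm=\frac32\lambda\psi^\pm$ and $\eta^\pm=0$. The remaining equation (\ref{curvA}) follows from
\begin{align*}
dA&=(\nu^2-3+3\lambda\chi)\,\theta^+\w\theta^-+\nu\,d\chi\w\theta^0\,,\\
B^+\w B^-&=-\nu^2\,\theta^+\w\theta^-+\nu\,d\chi\w\theta^0\,.
\end{align*}
This proves the claim.

In particular, if a scalar $\Psi$ obeys $(\nabla^2+3\lambda)\Psi=0$, then $\cO D_\pm\Psi=0$ shows that
\begin{equation}\label{hertz}
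(\xi,\zeta^+,\zeta^-)=\big(Q_1Q_{-2}\Psi\,,\;-2Q_{-2}D_-^2\Psi\,,\;-2Q_1D_+^2\Psi\big)
\end{equation}
solves (\ref{system}). We denote the resulting metric perturbation by $\delta g[\Psi]$. It is obtained from $\Psi$ by differentiation alone.

\section{Quasi-Normal Modes}

\subsection{The Black Holes and their Local $SL(2,R)\times U(1)$ Algebra}

With $x=\cosh2\rho$, the exterior $x>1$ of a non-extremal black hole has the metric
\begin{equation}\label{bh}
\begin{gathered}
ds^2=\frac1N\Big[-(x^2-1)du^2+\frac{dx^2}{x^2-1}\Big]+\frac1{c^2}(dv-x\,du)^2\,,\\
u=a\phi\,,\qquad v=ct-b\phi\,,\qquad\phi\sim\phi+2\pi\,.
\end{gathered}
\end{equation}
For $\nu=a=b=1$ this is the BTZ metric of \cite{SS}, in the same coordinates $u,v,\rho$. For $\nu>1$ it is the warped black hole of \cite{ALPSS} with horizons $r_+>r_-\ge0$ and angle $-\phi$, where
\[
x=\frac{2r-r_+-r_-}{r_+-r_-}\,,\quad a=\frac N4(r_+-r_-)\,,\quad b=\frac N4\Big(r_++r_--\frac{\sqrt{Nr_+r_-}}{\nu}\Big)\,.
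\]
Define $\gamma=\sqrt{3\lambda}/2\nu<1$, so that $1-\gamma^2=N/4\nu^2$. The inequality between the arithmetic and geometric means of $(1-\gamma)r_+$ and $(1+\gamma)r_-$ gives
\begin{equation}\label{ba}
b\ge\gamma a\,.
\end{equation}
The surfaces of constant $t$ are spacelike, since
\begin{equation}\label{W}
W(x)\equiv-g^{tt}=\frac{N}{c^2}\,\frac{(x+b/a)^2}{x^2-1}-1>\frac{3\lambda}{N}\,.
\end{equation}

The coordinates $U=u+\ln\tanh\rho$, $V=v+\ln\sinh2\rho$ and $x$ are regular on the future horizon. A coframe satisfying (\ref{MC}), and its dual, are
\begin{equation}\label{frame}
\begin{aligned}
\sigma^0&=c^{-1}(dV-x\,dU)\,,& D_0&=c\,\partial_V\,,\\
\sigma^+&=e^{V}dU\,,& D_+&=e^{-V}\big(\partial_U+x\partial_V+\tfrac12(x^2-1)\partial_x\big)\,,\\
\sigma^-&=N^{-1}e^{-V}\big(dx-\tfrac12(x^2-1)dU\big)\,,\quad& D_-&=Ne^{V}\partial_x\,.
\end{aligned}
\end{equation}
The boosted coframe $e^{\mp V}\sigma^\pm,\sigma^0$ is stationary, single valued and regular on the future horizon. A quantity $X$ of weight $j$ has the component $e^{-jV}X$ in this coframe, and $Z$ acts on that component as $\partial_t$.

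The vector fields
\[
L_0=-\partial_U\,,\qquad L_{\pm1}=e^{\pm U}\big(-\partial_U\pm\partial_V\pm(x\pm1)\partial_x\big)
\]
are the $SL(2,R)$ generators $L_k$ of \cite{SS}. They commute with the $D_a$. They are therefore local Killing vectors for every $\nu$, and they commute with all the constructions of section 2. The generators $\bar L_0,\bar L_1,\bar L_{-1}$ of \cite{SS} are constant multiples of $D_0,D_-,D_+$. Of these only $D_0$ remains Killing when $\nu>1$.

\subsection{Scalar Modes}

We first solve the single equation $\cO X=0$. For $j=0$ this is the scalar problem of \cite{CX,Ferreira}. We need it for other weights as well, and without any genericity assumption on the parameters. A mode of frequency $\omega$ and angular momentum $k\in\mathbb Z$ has the form
\[
X=e^{pU+(q+j)V}F(x)\,,\qquad z=cq=-i\omega\,,\qquad p=\frac{bq-ik}{a}\,,
\]
so that $e^{pu+qv}=e^{-i\omega t-ik\phi}$ and $ZX=zX$. Introduce the conformal weight $h$ by
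\begin{equation}\label{weight}
h(h-1)=\gamma^2q^2+M^2/N\,.
\end{equation}
Then
\begin{equation}\label{Qfac}
Q_j(z)=N(q+j+h)(q+j+1-h)\,,
\end{equation}
and $\cO X=0$ is the hypergeometric equation
\begin{equation}\label{radial}
(x^2-1)F''+2\big[(q+j+1)x+p\big]F'+(q+j+h)(q+j+1-h)F=0\,.
\end{equation}
The quasi-normal boundary conditions are
\begin{equation}\label{bc}
F\ \text{is smooth at }x=1\,,\qquad x^{q+j+h}F\ \text{is analytic in $1/x$ at }x=\infty\,.
\end{equation}
The first says that the mode is ingoing at the horizon. The second selects the behaviour $X\sim x^{-h}$ at fixed $u,v$.

On a warped background (\ref{weight}) reads
\begin{equation}\label{curve}
\Big(h-\frac12\Big)^2=\frac{3\lambda}{N^2}\,(\omega_0^2-\omega^2)\,,\qquad\omega_0^2=\frac{(\nu^2+3)(15-11\nu^2)}{12(\nu^2-1)}\,.
\end{equation}
For imaginary $q$ this reproduces the weights found directly from the metric equations in eq.~(4.7) of \cite{AEG}, which checks (\ref{master}).

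As for a massive field in an asymptotically flat space, the modes live on a two-sheeted cover of the $\omega$-plane, here the curve (\ref{curve}). For large $\im\omega$ the retarded solution is the normalizable one, $\re h>\frac12$, and the rest of the curve is its analytic continuation.\footnote{For $\nu^2=15/11$ the curve splits into two lines, of which only $h=\frac12+\gamma q$ is reached in this way.} We call a solution of (\ref{bc}) at any point $(\omega,h)$ of the curve quasi-normal. Those with $\re h>\frac12$ are the ``bound states'' of \cite{Ferreira}.

Let $w=1+x$ and $\alpha=q+j+h$. A solution of (\ref{radial}) that is smooth at the regular singular point $x=1$ is analytic there, hence holomorphic in the plane cut along $(-\infty,-1]$. By (\ref{bc}), $w^\alpha F$ is holomorphic near infinity, so it has no discontinuity across the cut. Its only possible singularity is then a pole at the regular singular point $w=0$. Therefore
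\[
F=\sum_{l=0}^nc_l\,w^{-\alpha-l}\,,\qquad c_n\ne0\,.
\]
The operator in (\ref{radial}) acts as
\[
w^{-\alpha-l}\;\longmapsto\; l(l+2h-1)\,w^{-\alpha-l}-2(\alpha+l)(p+h+l)\,w^{-\alpha-l-1}\,,
\]
so the most singular term requires $(\alpha+n)(p+h+n)=0$. Conversely, if this holds, the operator maps the span of the powers with $0\le l\le n$ into the span of those with $1\le l\le n$, and so has a kernel. Thus a non-zero solution of (\ref{radial}) and (\ref{bc}) exists if and only if
\begin{equation}\label{cond}
p+h\in\Zm\qquad\text{or}\qquad q+j+h\in\Zm\,.
\end{equation}

For $j=0$ and $\nu>1$ all these modes are damped. Indeed, suppose that $\re q\ge0$. Then (\ref{cond}) and (\ref{ba}) give $\frac12-\re h\ge\frac12+\gamma\re q$. On the other hand $(h-\frac12)^2=\Delta+\gamma^2q^2$ with $\Delta=\frac14-3\lambda/N<\frac14$. The identity $2(\re s)^2=|s^2|+\re(s^2)$ and the triangle inequality then give
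\[
(\re h-\tfrac12)^2\le\max(\Delta,0)+\gamma^2(\re q)^2<(\tfrac12+\gamma\re q)^2\,,
\]
a contradiction. Hence $\im\omega=c\re q<0$.

\subsection{Tensor Modes}

Let $\nu>1$. By a gravitational quasi-normal mode we mean a mode solution of the linearized field equations whose invariants $\chi,\psi^\pm$ satisfy (\ref{bc}) and do not all vanish. Perturbations that are locally pure gauge are thus not counted.

We must decide when (\ref{system}) has such a solution. By (\ref{frame}), $D_\pm$ preserve the conditions (\ref{bc}). We also need the inequality
\begin{equation}\label{qgt1}
q_\pm\equiv z_\pm/c>1\,,
\end{equation}
which follows from $c<3\nu$ and $Q_{-2}(c)=9\lambda^2/4\nu^2>0$. There are three cases.

(i) $Q_1(z)Q_{-2}(z)\ne0$. Then $\chi$ determines $\psi^\pm$, and by (\ref{hertz}) every solution of $\cO\chi=0$ extends to a solution of (\ref{system}). The condition is (\ref{cond}) with $j=0$. By (\ref{Qfac}), the values $q+h=-1$ and $q+h=2$ do not occur in this case.

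(ii) $Q_1(z)=0$. Here $Q_{-2}(z)\ne0$, and $Q_0(z)=-4\nu(z+c)\ne0$ by (\ref{qgt1}). In particular $q+h\ne0,2$. The system implies
\[
\chi=-\frac{2D_+^2\psi^+}{Q_0(z)}\,,\qquad\psi^-=-\frac{2D_+^2\chi}{Q_{-2}(z)}\,,
\]
so now $\psi^+$ determines the mode.

Conversely, take any solution of $\cO\psi^+=2D_-D_+\psi^+=0$ and define $\chi,\psi^-$ by these formulae. Then $\cO\chi=0$. The equation $\cO D_+\psi^+=0$ gives $D_-\chi=D_+\psi^+$, whence $D_-^2\chi=0$. The equation $\cO D_+\chi=0$ gives $D_-\psi^-=D_+\chi$. Thus (\ref{system}) holds, and the condition is (\ref{cond}) with $j=2$.

(iii) $Q_{-2}(z)=0$. Now $z>0$, so (\ref{cond}) with $j=0$ fails and $\chi=0$. Since $Q_1(z)\ne0$, also $\psi^+=0$. What remains is $D_-\psi^-=0$, that is
\begin{equation}\label{special}
\psi^-\propto e^{pU+(q-2)V}\,.
\end{equation}
This satisfies (\ref{bc}) if and only if $q+h-2\in\Zm$. The two values of $h$ at this frequency are $2-q$ and $q-1$. The first satisfies the condition. Because $q>1$, the second does so only for $q=\frac32$, where it equals the first.

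In all cases $z\ne0$. We may therefore insert $(\xi,\zeta^\pm)=(\chi,\psi^\pm)/z$ in (\ref{metricpert}), which gives a metric perturbation with these invariants that is smooth on the future horizon. Collecting the three cases, we have our first result.

\emph{For $\nu>1$ and each $k\in\mathbb Z$, a gravitational quasi-normal mode exists at a point $(\omega,h)$ of the curve (\ref{curve}) if and only if one of the following holds:}
\begin{align}
p+h&=-n\,,\qquad n=0,1,2,\dots\,,\label{towerL}\\
q+h&=-n\,,\qquad n=-2,\,0,\,2,3,4,\dots\,.\label{towerR}
\end{align}

With $K_n=k+ia(n+\frac12)$, the first condition gives $(b\omega+cK_n)^2=\gamma^2a^2(\omega^2-\omega_0^2)$. This is linear in $\omega$ if $b=\gamma a$, and otherwise
\begin{equation}\label{omL}
\omega^L_n=\frac{-bcK_n\pm\gamma a\sqrt{c^2K_n^2-(b^2-\gamma^2a^2)\,\omega_0^2}}{b^2-\gamma^2a^2}\,.
\end{equation}
The second condition gives $Q_n(z)=0$, or
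\begin{equation}\label{omR}
\omega^R_n=-i\Big[(2n+1)\nu\pm\sqrt{\nu^2+3(\nu^2-1)(n^2+n-1)}\,\Big]\,.
\end{equation}
For each root, (\ref{towerL}) or (\ref{towerR}) fixes $h$ and hence the sheet. Our labels $L,R$ follow \cite{SS} and are opposite to those of \cite{Ferreira}. Compared with a scalar of mass squared $-3\lambda$, the second tower has lost the level $n=1$ and gained the level $n=-2$. The new level has $\omega=iz_\pm$. All other modes decay in time.

The first tower has the structure found in \cite{SS}. The function
\[
\chi_0=e^{-hU+qV}(1+x)^{-q-h}
\]
solves the master equation and the chiral highest weight condition $L_1\chi_0=0$. Evaluate $q$ and $h$ at the frequency $\omega_n^L$. Then $L_{-1}^n\chi_0$ has $p=-h-n$ and satisfies (\ref{bc}). Its most singular term in $w$ shows that it is non-zero whenever $q+h\notin\Zm$. Since the $L_k$ commute with the reconstruction, in the generic case (i) the metric perturbation is likewise the $n$-th descendant of a tensor annihilated by $L_1$. For the levels $n\ge0$ of the second tower the scalar solution $F$ is a polynomial, so that $D_-^{n+1}\chi=0$, although $D_-$ is no longer a symmetry.

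The BTZ results provide a check. For $\nu=a=b=1$ and any $m>1$, equations (\ref{master}) and (\ref{weight}) have the root $h=(m-1)/2$. Then $\chi_0$ is the profile of the basic mode of \cite{SS}. The frequency used there is $\omega+k$, and (\ref{towerL}) gives their tower $\omega+k=-k-2i(h+n)$. Moreover, for $\nu\to1$ and $h\to1$ the levels $n\ge2$ of (\ref{towerR}) become the tower of weight $h+2$ found in \cite{DD}, at $m=3$.

\subsection{Growing Modes}

By (\ref{metricpert}) and (\ref{special}), the modes with $n=-2$ are $\delta g\propto e^{pU+q_\pm V}dU^2$. Locally these are known solutions. Chow, Pope and Sezgin showed that
\begin{equation}\label{kundt}
g+f(U)\,e^{q_\pm V}dU^2
\end{equation}
solves the full non-linear equations for any function $f$. This is eqs.~(3.4) and (3.5) of \cite{CPS}, with their $(u,v,\rho)$ equal to our $(U,x/N,-V/c)$. Their result independently confirms the value and the sign of our exponents. It also shows that the real part of each growing mode is an exact solution at finite amplitude.

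Such a mode is normalizable at infinity when $h=2-q>\frac12$. This never happens for $q_+$, since $c<2\nu$. For $q_-$ we use
\[
Q_{-2}(\tfrac32c)=\frac{17\nu^4-114\nu^2+81}{16\nu^2}\,,
\]
and find that $q_-<\frac32$ precisely when
\begin{equation}\label{nustar}
\nu^2<\nu_*^2=\frac{57+12\sqrt{13}}{17}\approx5.9\,.
\end{equation}
One could try to discard this mode by imposing a stronger fall-off condition, as is done for the propagating modes in \cite{AEG}. We now show that growth also results from localized initial data.

For a potential $\Psi(t,x)$ independent of $\phi$ the master equation is
\begin{equation}\label{wave}
\partial_t^2\Psi=-H\Psi\,,\qquad H=-\frac1W\big[N\partial_x(x^2-1)\partial_x+3\lambda\big]\,,
\end{equation}
where $\partial_x$ is now taken at fixed $t$ and $H$ acts in $L^2((1,\infty),W dx)$. Let $J^2=N(x^2-1)W$, a quadratic polynomial that is positive for $x\ge1$. The tortoise coordinate defined by $dy=Wdx/J$ ranges over the whole real line. Conjugation by $J^{1/2}$ turns $H$ into
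\[
-\partial_y^2+J^{-1/2}\big(\partial_y^2J^{1/2}\big)-3\lambda/W
\]
on $L^2(\mathbb R,dy)$. The potential is smooth. It tends to $0$ as $y\to-\infty$ and to $N^2/12\lambda-N=\omega_0^2$ as $y\to+\infty$. It follows that $H$ is essentially self-adjoint on smooth functions of compact support and that its spectrum contains $[\omega_0^2,\infty)$. Solutions of (\ref{wave}) propagate with unit speed in $y$, and no boundary condition is needed at either end.

For real $R$ of compact support, expanding $\int(x^2-1)\big(R'+\frac{R}{2(x+1)}\big)^2dx\ge0$ and integrating by parts gives
\[
\int(x^2-1)R'^2\,dx\ge\frac14\int R^2\,dx\,.
\]
Together with (\ref{W}) this yields
\begin{equation}\label{Hbound}
H\ge-\Gamma_0^2\,,\qquad\Gamma_0=\sqrt{\max(0,-\omega_0^2)}\,.
\end{equation}
Since $h=2-q_-$ is real, (\ref{curve}) shows that $\Gamma_0\le z_-$, with strict inequality for $\nu\ne\nu_*$.

Consider first $1<\nu<\nu_*$. Set $k=0$, $z=z_-$, $q=q_-$ and $h=2-q$, so that $p>0$ and $\frac12<h<1$. At this frequency (\ref{wave}) has two solutions given by Frobenius series at infinity,
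\[
\Psi_{\rm out}=e^{zt}x^{-h}(1+\dots)\,,\qquad\Psi_{\rm in}=e^{zt}x^{h-1}(1+\dots)\,.
\]
For either of them $2D_-D_+^2\Psi=-Q_{-2}(z)D_+\Psi=0$, and hence $D_+^2\Psi=Ke^{pU+(q-2)V}$ with a constant $K$.

For $\Psi_{\rm in}$ the radial function of $D_+^2\Psi$ is $x^{2h-1}$ times a series in $1/x$. As $0<2h-1<1$, this forces $K=0$. All three entries of (\ref{hertz}) then vanish, so that
\begin{equation}\label{kernel}
\delta g[\Psi_{\rm in}]=0\,.
\end{equation}
For $\Psi_{\rm out}$ we use that, at weight $j$, $D_+$ multiplies the leading coefficient by $\frac12(q+j-h)$. This gives $K=(q-1)(q-\frac32)\ne0$.

The solution $\Psi_{\rm reg}$ that is smooth on the future horizon is not a multiple of $\Psi_{\rm in}$, because there is no growing scalar quasi-normal mode on either sheet. We can therefore normalize it as
\[
\Psi_{\rm reg}=\Psi_{\rm out}+C\,\Psi_{\rm in}\,.
\]
Choose a smooth function $\beta(x)$ equal to $0$ near $x=1$ and to $1$ for large $x$. Let $R$ be the value of $\Psi_{\rm reg}-C\beta\Psi_{\rm in}$ at $t=0$. It behaves as $(x-1)^{(p+q)/2}$ at the horizon and as $x^{-h}$ at infinity, so it lies in $L^2(Wdx)$. Moreover $(H+z^2)R$ is smooth with compact support, so $R$ is in the domain of every power of $H$.

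Let $\Psi_1$ be the solution of (\ref{wave}) with initial data $(R,zR)$. By (\ref{Hbound}) and the spectral theorem, every norm $\|H^n\partial_t^l\Psi_1\|$ is $O((1+t)e^{\Gamma_0t})$. By Sobolev's inequality the same bound holds for every derivative of $\Psi_1$, uniformly on compact intervals of $x$.

Now put $\Psi=\Psi_{\rm reg}-\Psi_1$. Its initial data are $\beta$ times those of $C\Psi_{\rm in}$. By finite speed of propagation there is a $y_0$ such that $\Psi=0$ for $y<-y_0-|t|$ and $\Psi=C\Psi_{\rm in}$ for $y>y_0+|t|$. By (\ref{kernel}), $\delta g[\Psi]$ vanishes in both regions. Its invariant $\psi^-=-2ZQ_1(Z)D_+^2\Psi$ has, in the stationary frame, the component
\begin{equation}\label{growth}
e^{2V}\psi^-=-24\nu z^2(q-1)(q-\tfrac32)\,(\tanh\rho)^p(\sinh2\rho)^q\,e^{zt}+O\big((1+t)e^{\Gamma_0t}\big)\,,
\end{equation}
where we used $Q_1(z_-)=12\nu z_-$. Since $\Gamma_0<z$, this localized perturbation is dominated at late times by the growing quasi-normal mode.

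Consider next $\nu^2>15/11$, so that $\omega_0^2=-\Gamma_0^2<0$, and fix $0<\Gamma<\Gamma_0$. The interval $I=(-\Gamma_0^2,-\Gamma^2)$ lies in the spectrum of $H$. By density there is a real smooth $R$ of compact support whose spectral measure satisfies $\mu_R(I)>0$. Let $\Psi$ have initial data $(0,R)$. Then $\delta g[\Psi]$ again has compact support at each time, and its invariant $\chi=ZQ_1Q_{-2}\Psi$ obeys
\[
\int R\,\chi\,W dx=\int(E+z_-^2)(E+z_+^2)\cos\big(t\sqrt E\,\big)\,d\mu_R(E)\,.
\]
The contribution of $E\ge0$ is bounded in $t$. For $-\Gamma_0^2\le E<0$ the integrand is non-negative, because $\Gamma_0\le z_-$. The interval $I$ contributes at least a positive constant times $\cosh\Gamma t$. Hence the maximum of $|\chi|$ over the fixed support of $R$ grows at least like $e^{\Gamma t}$.

Since $15/11<\nu_*^2$, the two ranges cover all $\nu>1$. This is our second result.

\emph{Every non-extremal warped black hole (\ref{bh}) with $\nu>1$ is linearly unstable. There is a real, smooth, axisymmetric solution of the linearized field equations which has compact support on each slice of constant $t$, and whose gauge invariant curvature grows exponentially in a fixed compact range of $x$. The rate $3\nu-\sqrt{4\nu^2-3}$ is attained if $\nu<\nu_*$. If $\nu^2>15/11$, then for each $\Gamma<|\omega_0|$ there is such a solution growing at least like $e^{\Gamma t}$.}

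\section{Conclusion}

We have extended the exact computation of gravitational quasi-normal modes in TMG from the BTZ black hole to the warped black holes. The factorization of the linearized operator used in \cite{SS} is replaced by the master equation (\ref{master}) and the reconstruction formula (\ref{metricpert}). The spectrum is given by (\ref{towerL})--(\ref{omR}). Its growing level has $\chi=0$, so it is invisible to the master field and has no counterpart in the scalar spectrum. As $\nu\to1$ the curvature perturbation of (\ref{kundt}) with exponent $q_-$, which is proportional to $z_--2\nu$, tends to zero. The mode then becomes locally pure gauge, in agreement with its absence from the BTZ spectrum.

The instability does not conflict with the computations of \cite{AEG}, which concern individual modes of real fibre momentum on the vacuum. It does show that their argument for stability cannot be carried over to the black holes. There the fibre coordinate serves as time, and infinity lies at infinite tortoise distance. The perturbations of section 3.4 vanish identically near spatial infinity at each time, so they obey the conditions of \cite{CD} and any other fall-off condition imposed at fixed $t$. A holographic description of these black holes as thermal states of TMG has to account for these perturbations.

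We have not shown that the growth rates found here are the largest possible, and we have not treated the extremal black holes. The end point of the instability is also open. The exact solutions (\ref{kundt}) show that non-linear terms do not saturate the pure growing mode, but they do not determine the non-linear evolution of localized data.

\end{document}
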